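# Population bursts and chaos in an age and leaky memory-structured neuronal population equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the mean-field equation for spiking neurons structured by age and by a leaky memory variable, which represents spike frequency adaptation or short-term synaptic depression. Fonte and Schmutz proved that this equation relaxes to a stationary state under weak connectivity, and observed self-sustained bursts in simulations under strong connectivity. We prove that the equation has such bursts, and that it is chaotic.

We work with an exponential escape rate and strong, fast excitatory synapses. Every solution that is silent during one refractory period then synchronizes into a train of population spikes. For an explicit integer $k$, which can take any value $k\ge2$, there is a periodic solution made of bursts of exactly $k$ population spikes. It is exponentially stable when its pauses are longer than the refractory period. For the same parameters, every sequence of burst sizes in $\{1,\dots,k-1\}$ is realized by a solution, and every periodic sequence by a periodic solution. The proofs reduce the equation to a return map on a compact convex set of measures.

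## 1 Introduction

The time elapsed model describes a large network of spiking neurons by the distribution of the time since the last spike. It relaxes to a stationary state when the connectivity is weak [2, 10], and it can oscillate when the connectivity is strong [11, 17]. It has no variable that accumulates over several spikes, so it leaves out the fatigue mechanisms which are thought to organize population activity into bursts [7, 8, 20].

Schmutz [15] derived an exact mean-field equation with such a variable. Fonte and Schmutz [6] proved its exponential stability under weak connectivity. Their motivation was a different regime, in which their simulations show self-sustained bursts (see also the survey [3]). To our knowledge, these bursts have remained a numerical observation. In this work we construct them, count their spikes, prove their stability, and determine which sequences of burst sizes can occur.

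### 1.1 The model

Let $\rho_t(a,m)$ be the density of neurons with age $a\ge0$ and memory $m\ge0$, and let $x_t\geq 0$ be the postsynaptic potential. We study

$$
\begin{aligned}
&\partial_t\rho_t+\partial_a\rho_t-\lambda\partial_m(m\rho_t)=-f(a,m,\varepsilon x_t)\rho_t,\\
&\rho_t(0,m)=\mathbf 1_{m>\gamma(0)}(\gamma^{-1})'(m)\int_0^\infty f(a,\gamma^{-1}(m),\varepsilon x_t)\rho_t(a,\gamma^{-1}(m))\,da,\\
&\dot x_t=\kappa\big(-x_t+\langle\rho_t,Hf(\cdot,\cdot,\varepsilon x_t)\rangle\big),
\end{aligned}\tag{1}
$$

where $\langle\rho,g\rangle=\int g\,d\rho$ and $\rho_t$ has mass one. A neuron fires at rate $f$. Its age is then reset to zero and its memory jumps from $m$ to $\gamma(m)$. Between spikes the memory decays at rate $\lambda>0$. The parameter $\varepsilon$ is the connection strength.

For $x_0=0$, this is the equation of [6] with interaction function $h(t,a,m)=\kappa e^{-\kappa t}H(m)$. A positive $x_0$ accounts for spikes fired before time zero. We write $N_t=\langle\rho_t,f\rangle$ for the mean firing rate.

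### 1.2 Motivation

A population spike is a short episode in which almost all neurons fire. A burst is a sequence of population spikes followed by a pause. Excitation lets one population spike trigger the next, and fatigue decides when the sequence stops.

We take the usual exponential escape rate: outside the refractory period, $f(a,m,u)$ is proportional to $\phi(m)e^u$, up to a saturation level. Both examples of [6] are covered. In each of them, $I\in\mathbb R$ is an external drive.

#### 1.2.1 Spike frequency adaptation

Each spike lowers the potential of the neuron that fires it:
$$\gamma(m)=m+\Gamma,\qquad \phi(m)=e^{I-m},\qquad H=1.$$

#### 1.2.2 Short-term synaptic depression

Each spike uses up a fraction of the synaptic resources $1-m$ [19]:
$$\gamma(m)=1-\upsilon+\upsilon m,\qquad \phi=e^I,\qquad H(m)=1-m.$$

### 1.3 Assumptions and main results

We measure time in units of the refractory period. The large parameter is the synaptic rate $\kappa$. The quantities $\lambda,\gamma,\phi,H$ do not depend on it. We set
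$$d=\kappa^{-2},\qquad \Delta=1+d,\qquad Y=2\log\kappa .$$

**Assumption 1.** We have $\gamma(m)=\Gamma+\upsilon m$, with $\Gamma>0$ and $0<\upsilon\le1$. Let $\Phi(m)=e^{-\lambda}\gamma(m)$, and let $m_*=\Gamma/(e^\lambda-\upsilon)$ be its fixed point. For some $\bar m\ge m_*$, the functions $\phi$ and $H$ are Lipschitz, positive and nonincreasing on $[0,\bar m]$, and $\phi H$ is strictly decreasing there.

We extend $\phi$ and $H$ by constants beyond $\bar m$. All initial data are carried by
$$S=\{(a,m):0\le m\le\bar m e^{\lambda(1-a)_+}\}.$$

**Assumption 2.** For a constant $b>0$,
$$\varepsilon=\frac{b\,e^\kappa}{\kappa},\qquad f(a,m,u)=\chi(a)\min\{\kappa e^{-\kappa}\phi(m)e^u,\ e^\kappa\}.$$
The function $\chi$ is nondecreasing and $\kappa^3$-Lipschitz, with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[\Delta,\infty)$.

The set $S$ is then invariant, and a neuron can fire only when $m\le\bar m$. The scaling expresses two balances. The input left by a population spike after one refractory period is $bH$, which is of the same order as the fatigue. The spontaneous firing rate is of order $1/\varepsilon$, so that spontaneous activity can ignite the network.

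Define
$$K(m)=b\,\phi(m)H(m),\qquad \Theta(y)=\sup_{y'\ge y}y'e^{-y'} .$$

**Assumption 3.** There are $0<m_{\rm on}<m_{\rm off}<m_*$ such that
$$K(m_{\rm on})=e^{-1},\qquad K(\Phi(m_{\rm off}))=\Theta(bH(m_{\rm off})).$$

These numbers are unique, by monotonicity. As we will see, a silent population ignites when its memory has decayed to $m_{\rm on}$. A population spike triggers another one if it is fired at a memory below $m_{\rm off}$. Put
$$L=1+\frac1{\lambda-\log\upsilon}\log\frac{m_*-m_{\rm on}}{m_*-m_{\rm off}},\qquad k=\lceil L\rceil\ge2 .$$
Then $\Phi^{j-1}(m_{\rm on})<m_{\rm off}$ if and only if $j<k$. For $1\le j<k$, define $m_j\in(m_{\rm on},m_{\rm off}]$ by $\Phi^{j-1}(m_j)=m_{\rm off}$. Finally, set
$$\tau_j=\frac1\lambda\log\frac{\Phi(m_{\rm off})}{m_j}\quad(j<k),\qquad \tau_k=\frac1\lambda\log\frac{\Phi^k(m_{\rm on})}{m_{\rm on}} .$$
The smallest of these durations is $\tau_1>0$.

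For adaptation, suppose that $I\ge-1$ and $1<b<m_*-I$. Then $m_{\rm on}=I+1+\log b$, $\Phi(m_{\rm off})=I+b$, and
$$L=\frac1\lambda\log\Big(1+\frac{b-1-\log b}{m_*-I-b}\Big).\tag{2}$$
This expression increases from $0$ to $\infty$ with $b$, and Assumption 3 means $L>1$. So every $k\ge2$ is obtained by varying the connection strength alone. Moreover, $\tau_k>1$ as soon as $I+b\ge e^\lambda m_{\rm on}$.

For depression, take $m_*\le\bar m<1$, and suppose that $I<-1$ and $1-m_*<|I|e^{1-|I|}$. At $b=|I|/(1-m_*)$ we have $0<m_{\rm on}<m_{\rm off}=m_*$. Assumption 3 holds for slightly smaller $b$, and $L\to\infty$ as $b$ increases to this value.

**Definition (Population spikes and bursts).** A solution *fires population spikes at the times* $(t_n)$ if $t_{n+1}>t_n+1$ and
$$\int_{t_n}^{t_n+d}N_t\,dt\ge1-\kappa^{-1/4},\qquad\int_{t_n+d}^{t_{n+1}}N_t\,dt\le\kappa^{-1/4}$$
for all $n$. An interval $t_{n+1}-t_n>1+\tau_1/2$ is a *pause*. The pauses divide the population spikes into *bursts*. The *size* of a burst is its number of population spikes.

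We say that a solution has a *silent phase* if $\varepsilon x_t<Y$ on a closed time interval of length $\Delta$, or if $\varepsilon x_0<Y$ and $\rho_0$ is carried by $\{a\ge\Delta\}$.

**Theorem 1 (Synchronization).** *Let Assumptions 1–3 hold and let $\kappa$ be large. Every solution with a silent phase fires population spikes at times $t_0<t_1<\cdots$, and $t_{n+1}-t_n$ is bounded by a constant independent of $\kappa$. In particular, it does not converge to a stationary state.*

Some hypothesis on the solution is needed, since stationary solutions exist for every $\varepsilon$ [6, Theorem 2].

**Theorem 2 (Stable periodic bursts).** *Let Assumptions 1–3 hold, with $L\notin\mathbb N$. Fix $\eta>0$ and $m^\circ\in(m_{\rm on},\bar m]$. There is $\delta>0$ such that the following holds for large $\kappa$.*

*(i) There is a periodic solution $(\rho^{\rm per},x^{\rm per})$ with one burst per period, of size $k$. The intervals $t_{n+1}-t_n$ are within $\eta$ of $1$ inside a burst, and within $\eta$ of $1+\tau_k$ between bursts.*

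*(ii) Every solution that starts close enough to this orbit, in the weak topology, has the same pattern after its first pause. So does every solution with*
$$x_0=0,\qquad \rho_0(\{a\ge\Delta\})=1,\qquad\langle\rho_0,|m-m^\circ|\rangle\le\delta .\tag{3}$$

*(iii) If $\tau_k>1$, each solution in (ii) converges exponentially fast to the periodic solution, up to a time shift. That is, for some $\vartheta\in\mathbb R$ and $C_\kappa,c_\kappa>0$,*
$$|x_t-x^{\rm per}_{t+\vartheta}|+d_{BL}(\rho_t,\rho^{\rm per}_{t+\vartheta})\le C_\kappa e^{-c_\kappa t}.$$

Here $d_{BL}$ is the bounded-Lipschitz distance between the laws of $(\min(a,\Delta),m)$.

Call a sequence with values in $\{1,\dots,k\}$ *admissible* if $j_n=k$ implies $j_{n+1}=k$. Our main result is that these are the possible sequences of burst sizes.

**Theorem 3 (Chaos).** *Let Assumptions 1–3 hold, with $L\notin\mathbb N$. Fix $\eta>0$ and let $\kappa$ be large.*

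*(i) For every admissible sequence $(j_n)_{n\in\mathbb Z}$, there is a solution defined for all $t\in\mathbb R$ whose $n$-th burst has size $j_n$. The pause that precedes a burst of size $j<k$ is within $\eta$ of $1+\tau_j$. If the sequence is periodic, the solution can be chosen periodic.*

*(ii) Conversely, every solution with a silent phase has infinitely many bursts. After a number of population spikes bounded independently of $\kappa$, their sizes form an admissible sequence. If $\tau_k>1$ and this sequence contains $k$, the solution converges to $(\rho^{\rm per},x^{\rm per})$ as in Theorem 2(iii).*

For $k\ge3$, the equation therefore has infinitely many periodic orbits and uncountably many aperiodic ones, at a single value of the parameters. The same complexity is seen from a fixed initial datum when the connection strength varies.

**Theorem 4 (Spike adding).** *Consider adaptation with $I\ge-1$ and $m_*>I+1$, under Assumptions 1 and 2. Let $k\ge3$, and let $b_k$ be the value of $b$ at which (2) equals $k$. Fix $\eta>0$ and $m^\circ\in(m_{\rm on}(b_k),\bar m]$. There is $\delta>0$ such that the following holds for large $\kappa$. For every initial datum satisfying (3) and every sequence $(j_n)_{n\ge1}$ in $\{1,\dots,k-1\}$, there is $b$ with $|b-b_k|\le\eta$ for which the solution has burst sizes $k,j_1,j_2,\dots$*

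These results are asymptotic, and we do not compute how large $\kappa$ must be. We do not claim that the solutions with bursts of size less than $k$ are attracting. The Appendix shows that bursts disappear when the memory variable is removed.

### 1.4 Discussion of the methods

Periodic solutions of the time elapsed model have been constructed for particular firing rates [11, 17], and studied in the limit of long delays [13]. For integrate-and-fire networks, Cormier, Tanré and Veltz [5] obtained periodic solutions by a Hopf bifurcation. Luçon and Poquet [9] obtained stable periodic solutions of nonlinear Fokker–Planck equations by a slow-fast reduction. Spectral criteria for the stability of stationary states are given in [1] and, with synaptic depression, in [4], where slow oscillations are observed numerically. We know of no earlier proof of multi-spike bursts or of chaos for (1).

Our approach rests on the following picture. While the population is silent and its memory is concentrated at $\mu$, the input $y=\varepsilon x$ approximately solves
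$$\dot y=\kappa(-y+K(\mu)e^y),\qquad\dot\mu=-\lambda\mu .$$
This is an adaptive exponential integrate-and-fire neuron, and a blow-up of $y$ corresponds to a population spike. As $\kappa\to\infty$, the memories at two consecutive spikes are related by
$$\mu'=\Phi(\mu)\quad\text{if }\mu<m_{\rm off},\qquad\mu'=m_{\rm on}\quad\text{if }\mu>m_{\rm off}.$$
For finite $\kappa$ the return map is continuous. It must therefore fill the jump at $m_{\rm off}$, and this creates a horseshoe.

For single neurons, this mechanism goes back to Terman [16]. Bursting and chaos for integrate-and-fire neurons with adaptation were studied by Touboul and Brette [18], and Rubin, Signerska-Rynkowska, Touboul and Vidal [14] analysed a limiting map of the same form. Our topological arguments are versions of covering relations [21] and of stretching along paths [12].

What has to be proved is that the population behaves like one neuron for all time. A fraction of order $e^{-\kappa}$ of the neurons fires too early. These neurons miss the population spike and fire again in its wake. Since the coupling is of order $e^\kappa$, they could decide the next population spike. We control them by a weighted mass which contracts from one spike to the next. For stability, we couple the synchronous neurons with a time shift and the early neurons without one.

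### 1.5 Plan of the paper

Section 2 contains well-posedness and elementary estimates. Section 3 follows a solution from one population spike to the next and proves Theorem 1. Section 4 constructs the return map. Section 5 proves Theorems 2, 3 and 4, except for the convergence statements, which are proved in Section 6.

Throughout, $c$ and $C$ are positive constants. They, and the terms $o(1)$ as $\kappa\to\infty$, are uniform over the solutions considered and locally uniform in $b$.

## 2 Well-posedness and quiet phases

We allow $\rho_0$ to be any probability measure on $S$. Given a continuous input $y$, let $(A_t,M_t)$ be the age and memory of a neuron with initial law $\rho_0$, whose spikes are obtained by thinning a Poisson measure at rate $f(A_{t-},M_{t-},y_t)$. A solution is a pair $(\rho,x)$ such that $\rho_t$ is the law of this process for $y=\varepsilon x$, and the last equation in (1) holds. For densities, this is the weak solution of [6].

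**Lemma 1 (Well-posedness).** *For fixed $\kappa$, each initial condition gives a unique solution. On bounded sets, $(\rho_t,x_t)$ is a Lipschitz function of $t$, $b$ and $(\rho_0,x_0)$, for the bounded-Lipschitz distance.*

*Proof.* Drive two neurons by the same Poisson measure. We say that they *split* when exactly one of them fires, which happens at rate $|f^1-f^2|$. Without a split, neither $|A^1-A^2|$ nor $|M^1-M^2|$ increases. The functions $f$ and $Hf$ are bounded and Lipschitz, so Picard iteration and Grönwall's lemma give the result. ∎

The rate depends on the age only through $\min(a,\Delta)$. From now on, ages are capped at $\Delta$ unless we say otherwise. The input $y=\varepsilon x$ satisfies
$$\dot y_t=-\kappa y_t+be^\kappa\langle\rho_t,Hf\rangle.\tag{4}$$
We call an interval *quiet* if $y\le Y$ on it. On a quiet interval, (4) reads
$$\dot y_t=\kappa(-y_t+G_te^{y_t}),\qquad G_t=\langle\rho_t,\chi K\rangle.\tag{5}$$

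The early neurons will be measured with the weight
$$w(a)=e^\kappa\min\{e^{-\kappa a},\kappa^{-1/2}\}\,\mathbf 1_{a<\Delta}.$$
It is lower semicontinuous, and $w\ge1/2$ on $[0,\Delta)$.

**Lemma 2 (Quiet phases).** *On a quiet interval, the following statements hold.*

*(i) The expected number of spikes in any subinterval of length $1/\kappa$ is at most $CYe^{-\kappa}$.*

*(ii) If the interval ends at $t$, the neurons whose last spike lies in it contribute at most $C\kappa^{-1/2}\log^2\kappa$ to $\langle\rho_t,w\rangle$.*

*(iii) If $G\ge\Theta(y_s)+\zeta$ from time $s$ on, with $\zeta>0$, then $y$ reaches $Y$ by time $s+1/(\zeta\kappa)$.*

*(iv) The input cannot cross the level $1$ upwards while $G<1/e$.*

*Proof.* Integrating (4) over the subinterval gives $be^\kappa\int\langle\rho_t,Hf\rangle dt\le2Y$. This proves (i), since $H\ge c$. The contribution in (ii) is then at most $CY\sum_{i\ge0}\min\{e^{-i},\kappa^{-1/2}\}$. In (iii), we have $\dot y\ge\kappa\zeta e^y$ whenever $y\ge y_s$. Statement (iv) follows from (5). ∎

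Note that $\Theta\le1/e$, so (iii) applies whenever $G\ge1/e+\zeta$.

## 3 From one population spike to the next

**Definition.** An *ignition state* is a state with $y=Y$ and $\langle\rho,w\rangle\le\kappa^{-1/3}$.

**Proposition 1 (One cycle).** *Let Assumptions 1–3 hold and let $\kappa$ be large. Start from an ignition state at time $0$, and let $1+\tau$ be the first time after $1$ at which $y=Y$.*

*(i) We have $c_0/\kappa\le\tau\le C$, where $c_0=e^{-bH(0)}/(2K(0))$. With probability $1-O(\kappa^{-1/3})$, the neuron fires once in $[0,d]$ and never in $(d,1+\tau]$. The expected number of spikes in $(d,1+\tau]$ is $O(\kappa^{-1/3})$.*

*(ii) We have $y_{1+2d}=b\langle\rho_0,H\rangle+o(1)$, and*
$$G_t=\langle\rho_0,K(e^{-\lambda t}\gamma(m))\rangle+o(1)\qquad\text{for }1+2d\le t\le1+\tau .$$

*(iii) The state at time $1+\tau$ is an ignition state, with $\langle\rho_{1+\tau},w\rangle<\kappa^{-1/3}$. This state and $\tau$ depend continuously on $(\rho_0,b)$.*

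*Proof.* Let $T$ be the first spike time of the neuron. Put $q(t)=\mathbb P(T\le t)$, $\mathcal W=\langle\rho_0,w\rangle$ and $\beta=b\langle\rho_0,H\rangle$. Note that $\mathbb P(A_0<\Delta)\le2\mathcal W$. A neuron fires at most once in $[0,1]$, so (4) gives
$$y_t=Ye^{-\kappa t}+be^{\kappa(1-t)}\,\mathbb E\big[H(M_{T-})e^{\kappa T};\,T\le t\big],\qquad0\le t\le1.\tag{6}$$

**Step 1: the avalanche.** For $t\le d$, (6) implies $y_t\ge Y-1+ce^\kappa q(t)$. As long as $q\le1/2$, at least a quarter of the neurons have age $\Delta$. Hence
$$\dot q\ge c\min\{\kappa^3e^{-\kappa}\exp(ce^\kappa q),\ e^\kappa\}.$$
Integrating in $q$ shows that $q$ reaches $1/2$ within a time $C\kappa^{-3}\le d/2$.

On $[d/2,d]$ we therefore have $y\ge ce^\kappa$, and a neuron of age $\Delta$ fires at rate at least $\kappa^4$. So a neuron with $A_0=\Delta$ fires before time $d$, except with probability $e^{-\kappa^2/2}$. By (6),
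$$y_t\ge(\beta-o(1))e^{\kappa(1-t)},\qquad d\le t\le1.\tag{7}$$

**Step 2: the early neurons.** Let $\alpha=\min\{c_0/6,1/2\}$. Define $t_-<t_+$ by
$$\beta e^{\kappa(1-t_\pm)}=\kappa e^{\mp\alpha},$$
so that $t_+-t_-=2\alpha/\kappa$. By Step 1 and (7), we have $y\ge(1+\alpha/2)\kappa$ on $[d/2,t_-]$. A neuron of age $\Delta$ thus fires at rate at least $\kappa^4$ on this interval.

If it has not fired, the neuron has age $\Delta$ from time $s_0=\Delta-A_0$ on. Consequently the event
$$\mathcal B=\{s_0+d\le t_-,\ T>s_0+d\}$$
has probability at most $e^{-\kappa^2/2}$. Outside $\mathcal B$, either $T\le s_0+d$ or $s_0+d>t_-$. We draw two consequences.

First, outside $\mathcal B$, the inequality $T\le t_+$ implies $T\le s_0+d+2\alpha/\kappa\le1-A_0+3\alpha/\kappa$. It also implies $1-A_0\le t_+$, so that $w(A_0)=e^{\kappa(1-A_0)}$ when $A_0<\Delta$. Hence
$$\mathbb E[e^{\kappa T};\,A_0<\Delta,\ T\le t_+]\le e^{3\alpha}\mathcal W+e^{\kappa-\kappa^2/2}.\tag{8}$$

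Second, fix a constant $C_1$. Outside $\mathcal B$, the inequality $e^{\kappa(1-T)}<C_1\kappa$ implies $w(A_0)\ge ce^\kappa/\kappa$. By Markov's inequality,
$$\mathbb P\big(e^{\kappa(1-T)}<C_1\kappa\big)\le C\kappa^{2/3}e^{-\kappa}.\tag{9}$$
In particular, this bounds $\mathbb P(T>t_+)$.

By (6) and (8), $y_{t_+}=(1+o(1))\kappa e^{-\alpha}$. For $t\in[t_+,1]$, as long as $y\le(1-\alpha/2)\kappa$, all firing rates are at most $C\kappa e^{-\alpha\kappa/2}$. Then (9) gives
$$e^\kappa\,\mathbb P(t_+<T\le t)\le C\kappa^2e^{-\alpha\kappa/2}.\tag{10}$$
Inserting (10) in (6) yields $y_t\le(1+o(1))\kappa e^{-\alpha}<(1-\alpha/2)\kappa$. So (10) holds up to $t=1$, and
$$y_t=(\beta+o(1))e^{\kappa(1-t)},\qquad d\le t\le1 .$$

**Step 3: the waiting phase.** Since $y_1=\beta+o(1)<Y$, the interval $[1,1+\tau]$ is quiet. From (5) and $G\le K(0)$ we get $\frac{d}{dt}e^{-y}\ge-\kappa K(0)$. Hence $\kappa\tau\ge c_0$. Also, $y$ changes by $O(\kappa d)$ on $[1,1+2d]$.

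By Lemma 2(i), the expected number of spikes in any bounded part of the waiting phase is $O(\kappa Ye^{-\kappa})$. A neuron whose only spike is in $[0,d]$ satisfies
$$A_t=\Delta,\qquad M_t=e^{-\lambda t}\gamma(M_0)+O(d)\qquad\text{for }t\ge1+2d.\tag{11}$$
This proves the formula for $G_t$ on bounded intervals. After a bounded time it gives $G_t\ge K(m_{\rm on}/2)-o(1)>1/e$. Lemma 2(iii) then shows that $\tau\le C$. This proves (i) and (ii).

**Step 4: the new state.** We estimate $\langle\rho_{1+\tau},w\rangle$ according to the time of the last spike.

- A neuron whose last spike is no later than $d$ has age $\Delta$, because $\tau\ge2d$. It does not contribute.
- A last spike at a time $T\in(d,t_+]$ has weight at most $e^{\kappa(T-\tau)}$. By (8) and the bound on $\mathbb P(\mathcal B)$, these contribute at most $e^{3\alpha-c_0}\mathcal W+2e^{\kappa-\kappa^2/2}$.
- Last spikes in $(t_+,1]$ are controlled by (10), and those in $(1,1+\tau]$ by Lemma 2(ii).

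Altogether,
$$\langle\rho_{1+\tau},w\rangle\le e^{-c_0/2}\mathcal W+C\kappa^{-1/2}\log^2\kappa<\kappa^{-1/3}.$$
Finally, $G_{1+\tau}\ge c$, so $\dot y_{1+\tau}>0$. The level $Y$ is crossed transversally, and continuity follows from Lemma 1. ∎

*Proof of Theorem 1.* Follow the solution from the start of its silent phase, for as long as it stays quiet. By Lemma 2(i), on bounded intervals the neuron fires with probability $o(1)$, so its memory simply decays. After a bounded time $G\ge K(m_{\rm on}/2)-o(1)$, and $y$ reaches $Y$ at some first time $t_0$.

Every neuron of age less than $\Delta$ at time $t_0$ last fired during this quiet interval. By Lemma 2(ii), the state at $t_0$ is an ignition state. We now iterate Proposition 1, and let $t_n$ be the successive ignition times. Since $y_{t_n}=Y$ and $y_{t_n+d}\ge ce^\kappa$, the input does not converge. ∎

## 4 The return map

We attach to an ignition state a *centre* $\mu\in[0,\bar m]$, and call $\langle\rho,|m-\mu|\rangle$ its *spread*. To the next ignition state we attach the centre
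$$\mu'=e^{-\lambda(1+\tau)}\gamma(\mu)=e^{-\lambda\tau}\Phi(\mu).$$
By Proposition 1(i) and (11),
$$\langle\rho_{1+\tau},|m-\mu'|\rangle\le e^{-\lambda}\langle\rho_0,|m-\mu|\rangle+C\kappa^{-1/3}.\tag{12}$$
Thus, for fixed $\delta>0$ and large $\kappa$, the spread falls below $\delta$ after a bounded number of spikes, and stays there.

**Lemma 3 (Motion of the centre).** *For every $\zeta>0$ there is $\delta>0$ such that, for large $\kappa$, every ignition state with centre $\mu$ and spread at most $\delta$ satisfies:*

*(i) $\mu'\ge\min\{\Phi(\mu),m_{\rm on}\}-\zeta$;*

*(ii) if $\mu\le m_{\rm off}-\zeta$, then $\tau=O(1/\kappa)$, and hence $\mu'=\Phi(\mu)+O(1/\kappa)$;*

*(iii) if $\mu\ge m_{\rm off}+\zeta$, then $|\mu'-m_{\rm on}|\le\zeta$.*

*Proof.* Put $\mu_t=e^{-\lambda t}\gamma(\mu)$. By Proposition 1(ii), up to errors $O(\delta)+o(1)$,
$$y_{1+2d}=bH(\mu),\qquad G_t=K(\mu_t).$$
Once $t\ge1+2d$ and $\mu_t\le m_{\rm on}-\zeta/2$, we have $G_t\ge1/e+c$. Lemma 2(iii) then gives (i).

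The function $\mu\mapsto K(\Phi(\mu))-\Theta(bH(\mu))$ is strictly decreasing and vanishes at $m_{\rm off}$. In case (ii), we therefore have $G_t\ge\Theta(y_{1+2d})+c$ on a time interval of fixed length after $1+2d$. Lemma 2(iii) applies again.

In case (iii), let $\bar y=\max\{1,bH(\mu)\}$. On a time interval of fixed length, $G_t\le\bar ye^{-\bar y}-c$. There, $\dot y\le-c\kappa$ whenever $y\in[1,\bar y+c']$, for a small $c'>0$. So $y\le1$ after a time $O(1/\kappa)$. By Lemma 2(iv), it stays below $1$ as long as $\mu_t\ge m_{\rm on}+\zeta$. Hence $\mu'\le m_{\rm on}+\zeta$, and (i) gives the lower bound. ∎

Lemma 3 says little about centres close to $m_{\rm off}$. There we will rely on continuity.

Let $\mathcal C$ be the set of probability measures $\nu(da,dz)$ on $[0,\Delta]\times[-\bar me^\lambda,\bar me^\lambda]$ such that
$$\langle\nu,w\rangle\le\kappa^{-1/3},\qquad\langle\nu,|z|\rangle\le\delta .$$
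This set is convex and weakly compact.

A pair $(\mu,\nu)\in[0,\bar m]\times\mathcal C$ defines an ignition state as follows. Draw $(a,z)$ from $\nu$, and let $m$ be the point of $[0,\bar me^{\lambda(1-a)_+}]$ nearest to $\mu+z$. The spread about $\mu$ is at most $\delta$. Define
$$\mathcal P(\mu,\nu)=(\mu',\nu'),\qquad\nu'=\text{law of }(A_{1+\tau},M_{1+\tau}-\mu').$$
By Proposition 1(iii) and (12), $\mathcal P$ maps $[0,\bar m]\times\mathcal C$ continuously into itself. The ignition state defined by $(\mu',\nu')$ is exactly the state of the solution at time $1+\tau$.

**Lemma 4 (Orbits give solutions).** *Every bi-infinite orbit of $\mathcal P$ gives a solution of (1) on $\mathbb R$, with uncapped ages, such that each $\rho_t$ has a density. Periodic orbits give periodic solutions.*

*Proof.* Concatenating the cycles gives an input on $\mathbb R$ and a Markov process with capped ages, indexed by $\mathbb R$. At age $\Delta$ the firing rate is bounded below by a positive number, so the neuron has fired infinitely often in the past. Its true age is the time since its last spike. This construction commutes with time shifts.

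Given the state at an earlier time $s$, on the event that there are at least two spikes in $(s,t]$, the spike times have a joint density. With the other spike times fixed, the last two times $T_1<T_2$ determine $A_t=t-T_2$ and $M_t$, and
$$\partial M_t/\partial T_1=\lambda\upsilon\Gamma e^{-\lambda(t-T_1)}>0.$$
So the law of $(A_t,M_t)$ is absolutely continuous on this event. Its probability tends to one as $s\to-\infty$. ∎

## 5 Periodic bursts and chaos

It suffices to prove the theorems for small $\eta$, and with $O(\eta)$ in place of $\eta$. Set
$$J_j=[m_j-\eta,m_j+\eta]\quad(j<k),\qquad J_k=[m_{\rm on}-\eta,m_{\rm on}+\eta].$$
We take $\eta$ so small that:

- these intervals are disjoint subsets of $(0,\bar m)$;
- $\Phi^{j-2}(\max J_j)<m_{\rm off}$ for $2\le j\le k$;
- $\Phi(m_{\rm off})>m_{\rm off}+3\eta$;
- $\Phi^{k-1}(\min J_k)>m_{\rm off}$, if $L\notin\mathbb N$.

We then choose $\zeta$ small compared with $\eta$, then $\delta$ by Lemma 3, and finally $\kappa$ large.

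**Lemma 5 (Covering).** *Let $(\mu,\nu)\in J_j\times\mathcal C$, and let $\mu^+$ be the centre of $\mathcal P^j(\mu,\nu)$. The first $j-1$ intervals between population spikes are $1+O(1/\kappa)$, and the $j$-th is*
$$1+\lambda^{-1}\log\big(\Phi^j(\mu)/\mu^+\big)+O(1/\kappa).\tag{13}$$
*Moreover:*

*(i) if $j<k$ and $\mu=\min J_j$, then $\mu^+>\max J_1$;*

*(ii) if $j<k$ and $\mu=\max J_j$, or if $j=k$ and $L\notin\mathbb N$, then $|\mu^+-m_{\rm on}|\le\zeta$.*

*Proof.* Lemma 3(ii) applies to the first $j-1$ cycles. The $j$-th spike therefore has centre $\Phi^{j-1}(\mu)+O(1/\kappa)$, which gives (13).

In case (i), this centre is below $m_{\rm off}-\zeta$. Lemma 3(ii) then gives $\mu^+\ge\Phi(m_{\rm off})-\eta-o(1)$. In case (ii), it is above $m_{\rm off}+\zeta$, and Lemma 3(iii) applies. ∎

*Proof of Theorem 2(i) and (ii).* By Lemma 5(ii), $\mathcal P^k$ maps $J_k\times\mathcal C$ into itself. Every solution that starts in this set produces bursts of size $k$ forever, with the required timing by (13). The Schauder–Tychonoff theorem gives a fixed point, and Lemma 4 gives a periodic solution.

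At this fixed point the centre is interior to $J_k$, and both inequalities defining $\mathcal C$ are strict. The uncapped law has a density, so $\rho\mapsto\langle\rho,w\rangle$ is weakly continuous at it. By Lemma 1 and transversality, every solution that starts close to the periodic orbit enters $J_k\times\mathcal C$.

For the data (3), Lemma 2(i) shows that $G_t=K(m^\circ e^{-\lambda t})+O(\delta)+o(1)$ until the first ignition time $t_0$. By Lemma 2(iii) and (iv), after decreasing $\delta$,
$$|m^\circ e^{-\lambda t_0}-m_{\rm on}|\le\zeta.\tag{14}$$
With centre $m^\circ e^{-\lambda t_0}$, the spread is at most $e^{-\lambda t_0}\delta+o(1)\le\delta$. So this solution also enters $J_k\times\mathcal C$. ∎

*Proof of Theorem 3(i).* Suppose first that $j_n<k$ for all $n$. Consider the compact convex set
$$\mathcal X=\prod_{n\in\mathbb Z}(J_{j_n}\times\mathcal C).$$
For $(\mu_n,\nu_n)_n\in\mathcal X$, write $(\mu_n^+,\nu_n^+)=\mathcal P^{j_n}(\mu_n,\nu_n)$. Define a continuous map of $\mathcal X$ into itself by
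$$\mu_n\mapsto\Pi_n(\mu_n+\mu_n^+-\mu_{n+1}),\qquad\nu_{n+1}\mapsto\nu_n^+,$$
where $\Pi_n$ is the projection onto $J_{j_n}$. By the Schauder–Tychonoff theorem, this map has a fixed point.

By Lemma 5, $\mu_n^+-\mu_{n+1}$ is positive if $\mu_n=\min J_{j_n}$ and negative if $\mu_n=\max J_{j_n}$. Neither case is possible at a fixed point. So $\mu_n$ is interior, and then $\mu_n^+=\mu_{n+1}$. We have obtained an orbit:
$$\mathcal P^{j_n}(\mu_n,\nu_n)=(\mu_{n+1},\nu_{n+1})\qquad\text{for all }n.$$
By (13), the last interval of the $n$-th block is $1+\tau_{j_{n+1}}+O(\eta)$. This is a pause, so the block is a burst of size $j_n$. Lemma 4 gives the solution. For a sequence of period $p$, we use the index set $\mathbb Z/p\mathbb Z$ instead.

Suppose next that $j_n<k$ exactly for $n\le n_0$. We use the indices $n\le n_0$, and replace $\mu_{n_0+1}$ by the constant $\max J_k$. The same sign conditions hold, so the resulting orbit enters $J_k\times\mathcal C$ after burst $n_0$. The remaining admissible sequence is constant, equal to $k$, and is given by Theorem 2(i). ∎

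*Remark.* Let $\mathcal Q=\mathcal P^j$ on $J_j\times\mathcal C$, for $j<k$. The points whose $\mathcal Q$-orbit stays in these sets form a compact invariant set. By the proof above, their itineraries define a continuous factor map onto the full shift on $k-1$ symbols. The burst-to-burst map $\mathcal Q$ therefore has topological entropy at least $\log(k-1)$.

*Proof of Theorem 3(ii), except for convergence.* Give the first ignition state any centre. By (12), the spread is at most $\delta$ after a bounded number of spikes. While the centre is below $m_{\rm on}-\zeta$, Lemma 3(ii) shows that it increases by a fixed amount at each spike. Once it is at least $m_{\rm on}-\zeta$, it remains so, by Lemma 3(i).

Start from any later spike, and denote the successive centres by $\mu_0,\mu_1,\dots$ Let $i$ be the first index with $\mu_i>m_{\rm off}-\zeta$. No pause occurs before spike $i$, and $\mu_i=\Phi^i(\mu_0)+O(1/\kappa)$. Hence $i\le k-1$.

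If $i=k-1$, then $\mu_i\ge m_{\rm off}+\zeta$. By Lemma 3(iii), a pause follows, and the next centre is in $J_k$.

If $i\le k-2$, either a pause follows spike $i$, or
$$\mu_{i+1}\ge e^{-\lambda\tau_1/2}\Phi(m_{\rm off}-\zeta)\ge m_{\rm off}+\zeta .$$
In the second case, a pause follows spike $i+1$, and the next centre is in $J_k$.

So every burst has size at most $k$. After a burst of size $k$, the solution is in $J_k\times\mathcal C$, and all later bursts have size $k$. ∎

*Proof of Theorem 4.* Define $J_1,\dots,J_{k-1}$ at $b=b_k$. The inequalities used in Lemma 5 for $j<k$ are strict, so they persist on an interval $B=[b_k-\eta',b_k+\eta']$, with $0<\eta'\le\eta$. For $b\in B$ and $j<k$, the map $\mathcal P^j$ thus sends centre $\min J_j$ above all these intervals, and centre $\max J_j$ below all of them.

Now take $\zeta$ and $\delta$ small, depending on $\eta'$. By (14) and Lemma 3(ii), no pause separates the first $k$ spikes. The $k$-th has centre $\Phi^{k-1}(m_{\rm on}(b))+O(\zeta)$.

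Since $L$ increases through $k$ at $b_k$, this centre exceeds $m_{\rm off}(b)+\zeta$ at the left end of $B$. It is less than $m_{\rm off}(b)-\zeta$ at the right end. By Lemma 3, the centre of the next spike lies below all the $J_j$, $j<k$, at the left end, and above all of them at the right end. It is continuous in $b$, because all ignition times are transversal crossings.

There is therefore a compact interval $B_1\subset B$ on which this centre stays in $J_{j_1}$ and joins its two endpoints. After $j_1$ further spikes, the centre again runs from one side of all the intervals to the other as $b$ runs through $B_1$. We select $B_2\subset B_1$ for $J_{j_2}$ in the same way, and continue. Any $b\in\bigcap_nB_n$ gives the required burst sizes. ∎

## 6 Exponential stability of the periodic bursts

In this section $L\notin\mathbb N$ and $\tau_k>1$. We call a solution *regular* if it enters $J_k\times\mathcal C$. All solutions in Theorem 2(iii), and those in the last statement of Theorem 3(ii), are regular. We show that two regular solutions approach each other, up to a time shift.

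We write $U\lesssim V$ for $U\le e^{o(\kappa)}V$. Such losses will be absorbed by gains of order $e^{-c\kappa}$.

### 6.1 Concentration of regular solutions

Let $s_n$ be the first time after $t_n$ at which $y=3\kappa$. The proof of Proposition 1 gives the following facts.

- The input increases on $[t_n,s_n]$, and $s_n\le t_n+d/2$.
- By (6), the neuron fires in $[t_n,s_n]$ with probability $O(\kappa e^{-\kappa})$.
- The rate is *saturated*, that is $f=\chi(a)e^\kappa$, from $s_n$ until $t_n+t_*$. Here $e^{\kappa(1-t_*)}=C_1\kappa$, for a large constant $C_1$.

We refine the centre into a function $\mu(t)$ which decays at rate $\lambda$ and jumps to $\gamma(\mu)$ at the times $s_n$. At the times $t_n$ it differs from the previous centre by $O(d)$. Put $Z_t=M_t-\mu(t)$. Suppose that, during $[r,t]$, the neuron fires once, at time $T$, and the centre jumps once, at time $s$. Since $\gamma$ is affine,
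$$Z_t=\upsilon e^{-\lambda(t-r)}Z_r+\Gamma e^{-\lambda(t-s)}\big(e^{\lambda(T-s)}-1\big).\tag{15}$$

**Lemma 6 (Concentration).** *After finitely many bursts, a regular solution satisfies*
$$\mathbb P(A_t<\Delta)\lesssim e^{-\kappa},\qquad\mathbb E|Z_t|\lesssim e^{-\kappa}\qquad\text{for }t\in[t_n+1+2d,\,t_{n+1}].$$

*Proof.* Each pause ends with a quiet interval longer than $\Delta$. By Lemma 2(i), the first bound holds at the first spike of each burst.

Suppose that it holds at $t_n$. Outside an event of probability $\lesssim e^{-\kappa}$, the neuron then has age $\Delta$ at $t_n$ and fires only once before $t_{n+1}$. It does so before $t_n+d$, at time $s_n$ plus an exponential variable of mean $e^{-\kappa}$. This propagates the first bound through the $k$ cycles of the burst.

By (15), each cycle multiplies $\mathbb E|Z|$ by at most $e^{-\lambda}$ and adds a term $\lesssim e^{-\kappa}$. The second bound follows. ∎

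Choose $\bar\mu$ with $e^\lambda m_{\rm on}<\bar\mu<\Phi^k(m_{\rm on})$. For small $\eta$, the quiet part of each pause contains a unique *reference time* at which $\mu(t)=\bar\mu$. By the proof of Lemma 3, there is $c_1>0$ such that
$$y\le1,\qquad G\le1/e-c\tag{16}$$
during the $1+2c_1$ time units that follow a reference time.

### 6.2 Coupling two regular solutions

Consider two regular solutions, late enough for Lemma 6 to apply, and one neuron for each. A hat denotes the absolute difference between them. For example, $\hat y=|y^1-y^2|$ and $\hat M=|M^1-M^2|$. Put $D=\mathbb E(\hat A+\hat M)$.

**Lemma 7 (Coupling in a waiting phase).** *Let $[t',t'']$ be a quiet interval that precedes an ignition of each solution. Suppose that it starts no earlier than $1-d$ after the previous ignition of each. Drive both neurons by the same Poisson measure. Then, on this interval,*
$$\mathbb E\hat f\lesssim e^{-\kappa}(\hat y+D),\qquad\hat y_t+D_t\lesssim\hat y_{t'}+D_{t'}.$$
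*If (16) holds for both solutions on the interval, then*
$$\hat y_t\lesssim(e^{-c\kappa(t-t')}+e^{-\kappa})\hat y_{t'}+D_{t'},\qquad D_t\lesssim D_{t'}+e^{-\kappa}\hat y_{t'}.$$

*Proof.* For $y\le Y$, the rate $f$ and its Lipschitz constant are both $\lesssim e^{-\kappa}$. This gives the first bound. Since $D$ increases only through splits, (5) yields
$$\dot D\lesssim e^{-\kappa}(\hat y+D),\qquad\frac{d\hat y}{dt}\le\kappa g\,\hat y+e^{o(\kappa)}D,\qquad g=G^1e^{\max(y^1,y^2)}-1 .$$

We claim that $\int g_+\,dt=o(1)$. Inside a burst, the interval has length $O(1/\kappa)$. In a pause, the spread is $o(1)$, so the proof of Lemma 3 gives $y^i\le1$ and $G^i\le1/e$ outside a set of times of measure $o(1)$. In both cases, $g\le0$ outside such a set.

On this set, $g$ is bounded unless some $y^i$ exceeds a large constant. At those times $\dot y^i\ge c\kappa e^{y^i}$, so they contribute $O(Y/\kappa)$ to the integral. This proves the claim.

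Grönwall's lemma now gives the second bound. Under (16) we have $g\le-c$, which gives the last two. ∎

Put the time origin of each solution at one of its reference times. For a coupling of the two neurons at these times, define
$$P=\mathbb E\hat Z,\qquad R=\hat y+e^\kappa\,\mathbb E\hat A .$$
By Lemma 6, $P\lesssim e^{-\kappa}$ and $R\lesssim1$ for any coupling.

**Proposition 2 (Contraction over one burst).** *There is $c_2\in(0,1)$ with the following property. Put $\mathsf d=P+e^{-c_2\kappa}R$. The next reference times of the two solutions differ by an amount $\lesssim\mathsf d$. The neurons at these times can be coupled so that*
$$P'\le e^{-\lambda}P+e^{-\kappa+o(\kappa)}(P+R),\qquad R'\lesssim\mathsf d .$$

*Proof.* Note that $\mathsf d$ is exponentially small in $\kappa$.

**Step 1: up to the first population spike.** We use a common Poisson measure until the first time $r$ at which one input reaches $Y$. Initially $D\le P+e^{-\kappa}R$. By (16) and Lemma 7, for a suitable $c_2$, we have $\hat y_t+D_t\lesssim\mathsf d$ on $[c_1,r]$. Also, $r-\Delta\ge c_1$.

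The capped ages at time $r$ can differ only if a split occurred in $[r-\Delta,r]$. Conditionally on the past, a spike occurs in this interval with probability $\lesssim e^{-\kappa}$. Hence, at time $r$,
$$\hat y+\hat\mu+\mathbb E\hat M+e^\kappa\,\mathbb P(A^1\ne A^2)+e^\kappa\,\mathbb E[\hat M;\,A^1<\Delta]\lesssim\mathsf d.\tag{17}$$
Steps 2 to 4 propagate (17) from one population spike to the next.

**Step 2: the avalanche.** At time $r$, call the pair of neurons *failed* if their ages differ. Otherwise, call it *dormant* if their common age is less than $1-d$, and *active* if not. Failed pairs are coupled arbitrarily.

The second input reaches $Y$ at most $\hat y_r$ later than the first. If its neuron fires in the meantime, the pair fails. This has probability $\lesssim e^{-\kappa}\mathsf d$.

For $y\in[Y,3\kappa]$, let $\vartheta^i(y)$ be the time at which solution $i$ reaches the level $y$. Let $\Lambda^i(y)$ be the value of $\dot y^i$ at that time. Most neurons still have age $\Delta$, so
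$$\Lambda^i(y)\asymp e^\kappa f_0(y),\qquad f_0(y)=\min\{\kappa e^{y-\kappa},e^\kappa\}.$$
In the variable $y$, neuron $i$ fires at rate $f^i/\Lambda^i\le Ce^{-\kappa}$. We drive an active pair by a common Poisson measure in this variable. The pair fails if it splits. Let $p(y)$ be the probability of failure so far, and put $\omega(y)=\sup_{y'\le y}|\vartheta^1(y')-\vartheta^2(y')|$.

For an active pair that has not fired, at equal levels $y$,
$$\hat f\le Cf_0(y)\big(\hat M_r+\omega+\kappa^3\omega\mathbf 1_{A_r<\Delta}\big).$$
Dormant pairs, and pairs that have both fired, have rate zero. By Lemma 6, it follows that $|\Lambda^1-\Lambda^2|\le C\Lambda^1(\mathbb E\hat M_r+\omega+p)$. Therefore
$$\frac{d\omega}{dy}\le\frac C{\Lambda^1}(\mathbb E\hat M_r+\omega+p),\qquad\frac{dp}{dy}\le Ce^{-\kappa}(\mathbb E\hat M_r+\omega+p).$$
Since $\int dy/\Lambda^1\le d$ and the range of $y$ has length at most $3\kappa$, we obtain
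$$\omega:=\omega(3\kappa)\lesssim\mathsf d,\qquad p(3\kappa)\lesssim e^{-\kappa}\mathsf d .$$

After the times $s^i=\vartheta^i(3\kappa)$, both rates are saturated. For an active pair that has not yet fired, we determine the spike times $T^i$ from the integrated rates with one common exponential variable. If $A_r=\Delta$, then $T^1-s^1=T^2-s^2$. In general $|T^1-T^2|\le2\omega$, because $\chi$ is nondecreasing.

We stop this construction at time $r+3d$. The pair fails if exactly one neuron has fired by then. The integrated rates are at least $e^\kappa d$ and differ by at most $e^\kappa\omega$. So this has probability at most $e^\kappa\omega\exp(-e^\kappa d)$.

Dormant pairs are driven by a common Poisson measure in real time. Up to $r+3d$, their rates are both zero or both saturated, so they do not split.

At time $r+3d$, there are thus three kinds of pairs:

- *failed* pairs, with total probability $\lesssim e^{-\kappa}\mathsf d$;
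- *shifted* pairs, which are active and have both fired, at times at most $2\omega$ apart;
- *unshifted* pairs, which are the others, and have equal ages.

By Lemma 6 and (17),
$$\mathbb P(\text{unshifted})\lesssim e^{-\kappa},\qquad\mathbb E[\hat M_r;\,\text{unshifted}]\lesssim e^{-\kappa}\mathsf d.\tag{18}$$
For shifted pairs, $\hat M\le\hat M_r+C\omega$. Also, $\hat\mu\lesssim\mathsf d$.

**Step 3: the refractory period.** From $r+3d$ on, we use a common Poisson measure in real time. A pair fails when it splits. Let $p_t$ be the probability of failure by time $t$. Shifted pairs cannot fire before $r+1$. Unshifted pairs cannot split before $r+t_*$, because both rates are saturated.

For $t\in[r+t_*,r+1]$, we compare the two inputs through (6), written from time $r$. Since $e^{\kappa(1-(t-r))}\le C_1\kappa$, the shifted pairs contribute at most $C\kappa(\mathbb E\hat M_r+\kappa\omega)$ to $\hat y_t$. The unshifted pairs are controlled by (18). Hence
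$$\hat y_t\le e^{o(\kappa)}\mathsf d+Ce^\kappa p_t .$$

At equal ages, $\hat f\le C(f^1+f^2)(\hat y+\hat M)$. Each neuron fires at most once in $[r,r+1]$, so its integrated rate has conditional mean at most one. With (18), this gives
$$p_t\le e^{-\kappa+o(\kappa)}\mathsf d+C\int_{r+t_*}^t\hat y_s\,(N^1_s+N^2_s)\,ds .$$
By (9), $e^\kappa\int_{r+t_*}^{r+1}N^i_s\,ds\le C\kappa^{2/3}$. Grönwall's lemma therefore costs a factor $\exp(C\kappa^{2/3})=e^{o(\kappa)}$. At time $r+1$,
$$\hat y+D\lesssim\mathsf d,\qquad p\lesssim e^{-\kappa}\mathsf d .$$

**Step 4: the next waiting phase.** We apply Lemma 7 from time $r+1$ on. It gives $\hat y+D\lesssim\mathsf d$, and a probability $\lesssim e^{-\kappa}\mathsf d$ of further splits.

After time $r+1+4d$, both neurons of a shifted pair have age $\Delta$, unless one has fired again. So the ages differ only for failed pairs. An age below $\Delta$ requires a failed pair, an unshifted pair, or a spike in this waiting phase. The last event has conditional probability $\lesssim e^{-\kappa}$.

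Together with (18), this shows that (17) holds when one input next reaches $Y$. After $k$ repetitions of Steps 2 to 4, it holds at the first of the two next reference times.

**Step 5: the shape of the memory distribution.** In a waiting phase, $\hat Z$ decays at rate $\lambda$. It changes by at most $\hat M$ at a common spike, and by at most $C$ at a split. By Lemma 7, the expected total increase is $\lesssim e^{-\kappa}(P+R)$.

Now consider an interval $[r,r+1]$. For a shifted pair with $A_r=\Delta$ that fires after saturation, $T^1-s^1=T^2-s^2$. Then (15) gives
$$\hat Z_{r+1}\le e^{-\lambda}\hat Z_r+C\omega\,(T^1-s^1),$$
and $T^1-s^1$ has mean at most $e^{-\kappa}$. The other shifted pairs have total probability $\lesssim e^{-\kappa}$, and (15) gives $\hat Z_{r+1}\le e^{-\lambda}\hat Z_r+C\omega$ for them. The unshifted and failed pairs contribute $\lesssim e^{-\kappa}\mathsf d$, by (18) and $\hat Z\le\hat M+\hat\mu$.

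At the first of the two reference times we therefore have
$$\mathbb E\hat Z\le e^{-\lambda}P+e^{-\kappa+o(\kappa)}(P+R).$$
The second reference time comes $\theta\le C\hat\mu\lesssim\mathsf d$ later. We run that solution alone during this time. Its input changes by $O(\kappa\theta)$. By Lemmas 2 and 6, the expected changes in $|A|$ and $|Z|$ along its trajectory, in absolute value, are $\lesssim e^{-\kappa}\theta$. Together with (17), this gives the bounds on $P'$ and $R'$. ∎

*Proof of the convergence statements in Theorems 2 and 3.* By Proposition 2, for large $\kappa$,
$$P'+e^{-c_2\kappa/2}R'\le e^{-\lambda/2}\big(P+e^{-c_2\kappa/2}R\big).$$
Take the periodic solution as the second solution, and iterate. The states at successive reference times converge geometrically to the corresponding periodic state. The durations between reference times converge geometrically to the period, and the sum of their deviations defines the time shift $\vartheta$. Lemma 1 extends the convergence to all times. ∎

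## Appendix

We compare with the time elapsed model under the same scaling. It is obtained by taking $\gamma(m)=m$ and $m\equiv0$, so that $K$ and $H$ are constants. Steps 1 and 2 of Proposition 1 are unchanged. After a population spike they give $y_{1+2d}=bH+o(1)$, and $G_t=K+o(1)$ on bounded parts of the waiting phase.

If $K>\Theta(bH)$, Lemma 2(iii) gives $\tau=O(1/\kappa)$, and Step 4 gives a new ignition state. The population then fires forever at intervals $1+O(1/\kappa)$.

If $K<\Theta(bH)$, the argument of Lemma 3(iii) brings $y$ below $1$. It stays there forever, because $G\le K<1/e$.

Apart from the borderline case $K=\Theta(bH)$, a population spike in the one-dimensional model is thus followed by regular firing or by permanent silence. The bursts of Theorems 2 to 4 are created by the leaky memory.

## References

1. M. J. Cáceres, J. A. Cañizo, N. Torres. On the local stability of the elapsed-time model in terms of the transmission delay and interconnection strength. arXiv:2504.17358.
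2. J. A. Cañizo, H. Yoldaş. Asymptotic behaviour of neuron population models structured by elapsed-time. *Nonlinearity* 32 (2019).
3. J. A. Carrillo, P. Roux. Nonlinear partial differential equations in neuroscience: from modelling to mathematical theory. arXiv:2501.06015.
4. Q. Cormier, E. Löcherbach, V. Schmutz. On large networks of integrate-and-fire neurons with short-term synaptic plasticity. arXiv:2607.16017.
5. Q. Cormier, E. Tanré, R. Veltz. Hopf bifurcation in a mean-field model of spiking neurons. *Electron. J. Probab.* 26 (2021).
6. C. Fonte, V. Schmutz. Long time behavior of an age- and leaky memory-structured neuronal population equation. *SIAM J. Math. Anal.* 54 (2022), 4721–4756.
7. R. Gast, H. Schmidt, T. R. Knösche. A mean-field description of bursting dynamics in spiking neural networks with short-term adaptation. *Neural Comput.* 32 (2020).
8. G. Gigante, M. Mattia, P. Del Giudice. Diverse population-bursting modes of adapting spiking neurons. *Phys. Rev. Lett.* 98 (2007).
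9. E. Luçon, C. Poquet. Existence, stability and regularity of periodic solutions for nonlinear Fokker–Planck equations. arXiv:2107.02468.
10. S. Mischler, C. Quiñinao, Q. Weng. Weak and strong connectivity regimes for a general time elapsed neuron network model. *J. Stat. Phys.* 173 (2018).
11. K. Pakdaman, B. Perthame, D. Salort. Relaxation and self-sustained oscillations in the time elapsed neuron network model. *SIAM J. Appl. Math.* 73 (2013).
12. D. Papini, F. Zanolin. Fixed points, periodic points, and coin-tossing sequences for mappings defined on two-dimensional cells. *Fixed Point Theory Appl.* (2004).
13. B. Perthame, C. Rieutord, D. Salort. Strongly nonlinear age structured equation, time-elapsed model and large delays. arXiv:2503.09157.
14. J. E. Rubin, J. Signerska-Rynkowska, J. Touboul, A. Vidal. Wild oscillations in a nonlinear neuron model with resets: (I) Bursting, spike-adding and chaos. *Discrete Contin. Dyn. Syst. Ser. B* 22 (2017).
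15. V. Schmutz. Mean-field limit of age and leaky memory dependent Hawkes processes. *Stochastic Process. Appl.* 149 (2022).
16. D. Terman. Chaotic spikes arising from a model of bursting in excitable membranes. *SIAM J. Appl. Math.* 51 (1991).
17. N. Torres, M. J. Cáceres, B. Perthame, D. Salort. An elapsed time model for strongly coupled inhibitory and excitatory neural networks. *Physica D* 425 (2021).
18. J. Touboul, R. Brette. Spiking dynamics of bidimensional integrate-and-fire neurons. *SIAM J. Appl. Dyn. Syst.* 8 (2009).
19. M. Tsodyks, K. Pawelzik, H. Markram. Neural networks with dynamic synapses. *Neural Comput.* 10 (1998).
20. C. van Vreeswijk, D. Hansel. Patterns of synchrony in neural networks with spike adaptation. *Neural Comput.* 13 (2001).
21. P. Zgliczyński, M. Gidea. Covering relations for multidimensional dynamical systems. *J. Differential Equations* 202 (2004).
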